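\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\defeq}{\coloneqq}

\title{A Short Proof of the Low-Degree Threshold\\ for Detecting Dense Subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dhawan, Mao and Wein determined when a low-degree polynomial can detect a subhypergraph with about $n^\gamma$ vertices and density $n^{-\alpha}$ planted in a random $r$-uniform hypergraph with $n$ vertices and density $n^{-\beta}$. The threshold is $\alpha=\beta\gamma$ if $\gamma<1/2$, and $\alpha=\beta/2+r(\gamma-1/2)$ otherwise. We give a short, self-contained proof of their whole theorem.

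For the lower bound, a moment of fractional order $\min(2\gamma,1)$ replaces the conditional likelihood ratio, so no rare event has to be found or removed. For the upper bound, one variance estimate covers both ranges of $\gamma$, and an explicit construction replaces the existence theorem for balanced hypergraphs of prescribed density.
\end{abstract}

\tableofcontents

\section{Introduction}

How dense must a small part of a random hypergraph be before an efficient algorithm notices it? The \emph{planted dense subhypergraph} problem makes this question precise. We are shown one $r$-uniform hypergraph on $n$ vertices and must say which of two laws produced it:
\begin{itemize}
\item under the \emph{null distribution}, every possible edge appears independently with probability $q$;
\item under the \emph{planted distribution}, this probability is raised to $p$ inside a hidden random set of about $\rho n$ vertices.
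\end{itemize}
In the \emph{log-density regime} of \cite{BCCFV}, the parameters are powers of $n$, namely $p=n^{-\alpha}$, $q=n^{-\beta}$ and $\rho=n^{\gamma-1}$. Dhawan, Mao and Wein \cite{DMW} found the value of $\alpha$ at which polynomials of low degree stop separating the two laws. This note gives a simpler proof of their theorem, in both directions and over the full range of parameters.

The main idea concerns the lower bound. Given a polynomial $f$ centered under the null, let $g$ be its conditional expectation given the planted edges. When $\gamma<1/2$, the mean of $g$ can be large because of dense configurations that almost never occur. Such configurations have much less effect on a fractional moment of $g$. We show that $\E|g|^{2t}$ is small for $t=\min(\gamma,1/2)$, using only the subadditivity of $x\mapsto x^{2t}$ and H\"older's inequality. A random variable with a small fractional moment and a bounded second moment has a small mean, and this rules out separation. The change in the threshold at $\gamma=1/2$ corresponds to the fact that subadditivity requires $2t\le1$.

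\subsection{Relation to prior work}

\paragraph{Planted dense subhypergraphs.}
The theorem is due to \cite{DMW}, and theirs is the simplest complete proof that we know of. It treats $\gamma\ge1/2$ and $\gamma<1/2$ separately in each direction, and most of the work goes into $\gamma<1/2$. There the lower bound conditions on the planted part having no small dense subhypergraph, and proves that this event is likely. It then estimates the conditional Fourier coefficients of sparse and dense edge sets by different arguments, sums each family in two cases, and invokes a proposition of \cite{BEHSWZ}. The upper bound takes a balanced hypergraph from \cite{RV,MP} and bounds the variance of its unsigned count under each law. This requires optimizing over the ways in which two overlapping copies can meet the planted set.

We need neither the conditioning, nor this optimization, nor the cited results. From \cite{DMW} we keep the Fourier basis, the crude count of edge sets with given numbers of vertices and edges, and the plan of counting edges for large $\gamma$ and copies of a hypergraph of density near $1/\beta$ for small $\gamma$. Later work on related planted models includes \cite{BJRZ,YZZ,EH,HS}.

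\paragraph{Low-degree testing.}
See \cite{Hop,KWB,Wei} for accounts of the low-degree method. Lower bounds are usually proved by bounding the norm of the low-degree likelihood ratio. When rare events make this norm diverge, the established remedy is conditioning \cite{BEHSWZ,CGHWZ,DMW}; see also the discussion in \cite[Section~1]{BW}. Proposition~\ref{prop:fractional} below is an alternative, which reduces to the usual bound at $t=1/2$. Taming rare large terms with a subadditive power is a well-known device in the theory of disordered systems, where it is called the fractional moment method \cite{AM,DGLT}. We have not seen it used for low-degree testing.

\paragraph{Subgraph counts and balanced hypergraphs.}
Writing the planted model as a union of signal and noise is standard, as are signed subgraph counts. Yu, Zadik and Zhang \cite{YZZ} use both for graphs with a dense background, and obtain strong separation from a shape whose signed count has nearly maximal advantage. Our choice of a minimal shape with diverging advantage is in the same spirit. Balanced graphs of prescribed rational density were constructed by Ruci\'nski and Vince \cite{RV}, and hypergraphs by Matushkin and Popova \cite{MP}. We need balance only up to an additive constant, which is much easier to arrange. The idea of spreading edges evenly by rounding comes from \cite{RV} and from the caterpillars of \cite{BCCFV}.

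\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $x\vee y=\max(x,y)$. A hypergraph is identified with its set $S$ of edges, each of which is an $r$-element set. Thus $|S|$ counts edges, $V(S)$ is the union of the edges, and $v(S)\defeq|V(S)|$. The complete hypergraph on $[n]$ is $K_n^r$. All asymptotics are as $n\to\infty$ with $r,\alpha,\beta,\gamma$ fixed.

\section{Main results}\label{sec:main}

Fix an integer $r\ge2$ and real numbers $0<\alpha<\beta<r-1$ and $0<\gamma<1$. Put $p\defeq n^{-\alpha}$, $q\defeq n^{-\beta}$ and $\rho\defeq n^{\gamma-1}$. The observation is a hypergraph $Y\subseteq K_n^r$, with edge indicators $Y_e\in\{0,1\}$.
\begin{itemize}
\item Under $\calP$, a set $Z\subseteq[n]$ contains each vertex independently with probability $\rho$. Given $Z$, the $Y_e$ are independent, with mean $p$ if $e\subseteq Z$ and mean $q$ otherwise.
\item Under $\calQ$, the $Y_e$ are independent with mean $q$.
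\end{itemize}
Let $\R[Y]_{\le D}$ be the space of polynomials of degree at most $D$ in the $Y_e$. Polynomials and their degrees may depend on $n$.

\begin{definition}[\cite{BEHSWZ}]
Let $f$ be a polynomial with $\Delta\defeq\E_\calP f-\E_\calQ f\neq0$, and put $\sigma^2\defeq\Var_\calP(f)\vee\Var_\calQ(f)$. Then $f$ \emph{strongly separates} $\calP$ and $\calQ$ if $\sigma^2=o(\Delta^2)$, and \emph{weakly separates} them if $\sigma^2=O(\Delta^2)$.
\end{definition}

The two branches of the threshold fit into one formula. Let
\begin{equation}\label{eq:threshold}
t\defeq\min(\gamma,1/2),\qquad
\alpha_*\defeq\beta t+r(\gamma-t)=
\begin{cases}
\beta\gamma&\text{if }\gamma<1/2,\\
\beta/2+r(\gamma-1/2)&\text{if }\gamma\ge1/2.
\end{cases}
\end{equation}

\begin{theorem}[Dhawan, Mao and Wein \cite{DMW}]\label{thm:main}
In the setting above, the following hold.
\begin{itemize}
\item (Lower bound) Let $\alpha>\alpha_*$. If $D=n^{o(1)}$, or more generally if $D=o(n^{(\alpha-\alpha_*)/r})$, then $\calP$ and $\calQ$ are not weakly separated by any polynomial in $\R[Y]_{\le D}$.
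\item (Upper bound) Let $\alpha<\alpha_*$. Then $\calP$ and $\calQ$ are strongly separated by a polynomial in $\R[Y]_{\le D}$, where $D=1$ if $\gamma\ge1/2$, and $D=\big\lceil\frac{r+1/\beta}{\beta\gamma-\alpha}\big\rceil$ if $\gamma<1/2$.
\end{itemize}
\end{theorem}

The statement in \cite{DMW} has $D=n^{o(1)}$ in the first part and an unspecified constant in the second. The explicit degrees are by-products of our proof. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} the upper bound.

\section{Detection lower bound}\label{sec:lower}

We begin with some notation that serves for both bounds. Put
\[
\tilde Y_e\defeq\frac{Y_e-q}{\sqrt{q(1-q)}},\qquad
\phi_S\defeq\prod_{e\in S}\tilde Y_e\quad(S\subseteq K_n^r),\qquad
\tau\defeq\sqrt{\frac{1-q}{q}}.
\]
The $\phi_S$ are orthonormal under $\calQ$. Those with $|S|\le D$ span $\R[Y]_{\le D}$, viewed as a space of functions on hypergraphs.

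Let $\bar p\defeq(p-q)/(1-q)$, so that $\bar p\le p$ and $\bar p=(1-o(1))p$. Given $Z$, let $X$ contain each edge $e\subseteq Z$ independently with probability $\bar p$, and no other edge. If $G\sim\calQ$ is independent of $(Z,X)$, then $X\cup G$ has law $\calP$, because $(1-\bar p)(1-q)=1-p$. From now on we realize $\calP$ as $Y=X\cup G$. We have
\begin{equation}\label{eq:pi}
\pi(S)\defeq\calP(S\subseteq X)=\rho^{v(S)}\bar p^{\,|S|}.
\end{equation}
Given $X$, the variables $\tilde Y_e$ are independent. Each equals $\tau$ if $e\in X$, and has mean $0$ and variance $1$ otherwise. Writing $X_e\defeq\one{e\in X}$, we get
\begin{equation}\label{eq:moments}
\E_\calP[\tilde Y_e\mid X]=\tau X_e,\qquad
\E_\calP[\tilde Y_e^2\mid X]\le1+\tau^2X_e.
\end{equation}

The quantity that replaces the low-degree likelihood ratio is
\[
\Lambda\defeq\sum_{\substack{S\subseteq K_n^r\\ 1\le|S|\le D}}\Big(\pi(S)\,\tau^{2t|S|}\Big)^{1/(1-t)}.
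\]

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Suppose that $f\in\R[Y]_{\le D}$ weakly separates $\calP$ and $\calQ$. After subtracting a constant and rescaling, we may assume that $\E_\calQ f=0$ and $\E_\calP f=1$. Both variances are then $O(1)$, and hence so are both second moments. Proposition~\ref{prop:fractional} gives $1=O(\Lambda)$, whereas Proposition~\ref{prop:Lambda} gives $\Lambda=o(1)$.
\end{proof}

\subsection{A fractional moment inequality}

The next proposition holds for any $t\in(0,1/2]$ in the definition of $\Lambda$.

\begin{proposition}\label{prop:fractional}
If $f\in\R[Y]_{\le D}$ and $\E_\calQ f=0$, then $(\E_\calP f)^2\le\Lambda\cdot\big(\E_\calP f^2\vee\E_\calQ f^2\big)$.
\end{proposition}

\begin{proof}
By homogeneity, assume that $\E_\calP f^2\vee\E_\calQ f^2=1$. Write $f=\sum_{1\le|S|\le D}c_S\phi_S$, so that $\sum_Sc_S^2\le1$. By \eqref{eq:moments},
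\[
g\defeq\E_\calP[f\mid X]=\sum_Sc_S\,\tau^{|S|}\,\one{S\subseteq X}.
\]
Since $2t\le1$, we have $|\sum_ix_i|^{2t}\le\sum_i|x_i|^{2t}$ for all real $x_i$. This and H\"older's inequality with exponents $1/t$ and $1/(1-t)$ give
\[
\E|g|^{2t}\le\sum_S|c_S|^{2t}\,\tau^{2t|S|}\,\pi(S)\le\Big(\sum_Sc_S^2\Big)^t\Lambda^{1-t}\le\Lambda^{1-t}.
\]
Also $\E g^2\le\E_\calP f^2\le1$ by Jensen's inequality. The number $\theta\defeq1/(2-2t)$ lies in $(0,1]$ and satisfies $2t\theta+2(1-\theta)=1$. A second use of H\"older's inequality therefore gives
\[
|\E_\calP f|\le\E|g|\le\big(\E|g|^{2t}\big)^{\theta}\big(\E g^2\big)^{1-\theta}\le\Lambda^{1/2}.\qedhere
\]
\end{proof}

\subsection{Bounding the sum}

The value of $t$ in \eqref{eq:threshold} is chosen so that each vertex of $S$ contributes a factor $1/n$ to its term in $\Lambda$. This cancels the $n$ ways of choosing that vertex.

\begin{proposition}\label{prop:Lambda}
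If $\varepsilon\defeq\alpha-\alpha_*>0$ and $D=o(n^{\varepsilon/r})$, then $\Lambda=o(1)$.
\end{proposition}

\begin{proof}
Let $S$ have $\ell$ vertices and $m\le D$ edges, so that $\ell\le rm$. Using $\bar p\le p$, $\tau^2\le1/q$ and $\gamma-t\ge0$, we obtain
\[
\pi(S)\,\tau^{2tm}\le n^{-(1-t)\ell+(\gamma-t)\ell+(\beta t-\alpha)m}\le n^{-(1-t)\ell-\varepsilon m}.
\]
Hence $S$ contributes at most $n^{-\ell-\varepsilon m}$ to $\Lambda$. The number of such $S$ is at most $\binom n\ell\ell^{rm}\le\frac{n^\ell}{\ell!}(rD)^{rm}$. Therefore
\[
\Lambda\le\sum_{\ell\ge1}\frac1{\ell!}\sum_{m\ge1}\big((rD)^rn^{-\varepsilon}\big)^m=o(1).\qedhere
\]
\end{proof}

\section{Detection upper bound}\label{sec:upper}

Our test is the signed count of a fixed hypergraph. For any finite hypergraph $S$, put
\[
h(S)\defeq(\gamma-1/2)\,v(S)+(\beta/2-\alpha)\,|S|.
\]
As we will see, $n^{h(S)}$ is the order of the planted mean of the signed count of $S$, measured in null standard deviations. Call a finite hypergraph $F$ a \emph{witness} if
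\begin{equation}\label{eq:witness}
h(F)>0\qquad\text{and}\qquad\alpha|S|<\gamma\,v(S)\quad\text{for all nonempty }S\subseteq F.
\end{equation}
The second condition says that every part of $F$ has many copies in $X$ on average.

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
By Proposition~\ref{prop:separation}, it is enough to find a witness with $D$ edges.

If $\gamma\ge1/2$, let $F$ be a single edge. Then $h(F)=\alpha_*-\alpha>0$, and $\alpha<\alpha_*=\gamma r-(r-\beta)/2<\gamma r$.

If $\gamma<1/2$, let $F$ be given by Proposition~\ref{prop:construction} with $m=D$. Every nonempty $S\subseteq F$ satisfies $\gamma\,v(S)\ge\beta\gamma|S|>\alpha|S|$. Moreover, by the choice of $D$,
\[
h(F)\ge(\gamma-1/2)(\beta D+r+1/\beta)+(\beta/2-\alpha)D=(\beta\gamma-\alpha)D-(1/2-\gamma)(r+1/\beta)>0.\qedhere
\]
\end{proof}

\subsection{Nearly balanced hypergraphs}

\begin{proposition}\label{prop:construction}
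For every $m\ge1$ there is an $r$-uniform hypergraph $F$ with $m$ edges such that
\[
v(F)\le\beta m+r+1/\beta\qquad\text{and}\qquad v(S)\ge\beta|S|\quad\text{for all }S\subseteq F.
\]
\end{proposition}

\begin{proof}
For integers $j\ge0$, let $a_j\defeq\lfloor j\beta\rfloor$, and let $k_j$ be the number of integers $i\ge j$ with $a_i=a_j$. Thus $1\le k_j\le1+1/\beta$. Define
\[
e_j\defeq\{a_j,a_j+1,\dots,a_j+r-2\}\cup\{a_j+r-2+k_j\},\qquad F\defeq\{e_0,\dots,e_{m-1}\}.
\]
These $r$-sets are distinct, because $e_j$ determines the pair $(a_j,k_j)$, which determines $j$. Every vertex of $F$ is an integer between $0$ and $\beta m+r-1+1/\beta$, which gives the first bound.

For the second bound, we check that the interval $I_j\defeq[j\beta,(j+1)\beta)$ is covered by the unit intervals $[u,u+1)$ with $u\in e_j$. If $k_j\ge2$, then $a_{j+1}=a_j$, so $I_j\subseteq[a_j,a_j+1)$. If $k_j=1$, then these unit intervals make up $[a_j,a_j+r)$, which contains $I_j$ because $\beta<r-1$. So for any $S\subseteq F$, the $|S|$ disjoint intervals $I_j$ with $e_j\in S$ are covered by $v(S)$ unit intervals. Comparing lengths gives $\beta|S|\le v(S)$.
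\end{proof}

\subsection{Strong separation}

\begin{proposition}\label{prop:separation}
If $F$ is a witness that does not depend on $n$, then some polynomial of degree at most $|F|$ strongly separates $\calP$ and $\calQ$.
\end{proposition}

Replace $F$ by an inclusion-minimal subset on which $h$ is positive. This subset is still a witness, and it is nonempty because $h(\varnothing)=0$. Now
\begin{equation}\label{eq:minimal}
h(A)\le0<h(F)\qquad\text{for all }A\subsetneq F.
\end{equation}
Let $\ell\defeq v(F)$, and let $\calS$ be the set of copies of $F$ in $K_n^r$, so that $|\calS|=\Theta(n^\ell)$. The test statistic is
\[
T\defeq\sum_{S\in\calS}\phi_S.
\]
By \eqref{eq:pi} and \eqref{eq:moments}, every $A\subseteq K_n^r$ with $|A|\le|F|$ satisfies
\begin{equation}\label{eq:mu}
\mu(A)\defeq\E_\calP\phi_A=\tau^{|A|}\pi(A)=\Theta\big(n^{h(A)-v(A)/2}\big).
\end{equation}
We write $\mu(F)$ for the common value of $\mu$ on $\calS$.

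\begin{lemma}\label{lem:pair}
If $S_1,S_2\in\calS$ share exactly $k\ge1$ vertices, then $\E_\calP[\phi_{S_1}\phi_{S_2}]=o\big(n^k\mu(F)^2\big)$, uniformly in $S_1$ and $S_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments},
\[
\E_\calP[\phi_{S_1}\phi_{S_2}\mid X]\le\prod_{e\in S_1\triangle S_2}\tau X_e\prod_{e\in S_1\cap S_2}(1+\tau^2X_e).
\]
Expand the second product, and let $J\subseteq S_1\cap S_2$ be the set of edges that contribute the summand $1$. Put $A_i\defeq S_i\setminus J$ and $j\defeq|V(A_1)\cap V(A_2)|$. By \eqref{eq:pi}, the term indexed by $J$ has expectation
\[
\tau^{|A_1|+|A_2|}\,\pi(A_1\cup A_2)=\mu(A_1)\,\mu(A_2)\,\rho^{-j}\,\bar p^{\,-|A_1\cap A_2|}.
\]
By \eqref{eq:mu}, this is $n^k\mu(F)^2\cdot\Theta(n^{x+y+z})$, where
\[
x\defeq h(A_1)+h(A_2)-2h(F),\qquad
y\defeq\ell-\frac{v(A_1)+v(A_2)}2-(k-j),\qquad
z\defeq\alpha|A_1\cap A_2|-\gamma j.
\]
We consider the three exponents in turn.
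\begin{itemize}
\item By \eqref{eq:minimal}, $x\le0$, with strict inequality if $J\ne\varnothing$.
\item A vertex of $V(S_i)\setminus V(A_i)$ lies in an edge of $J$. It is therefore one of the $k-j$ vertices that are common to $S_1$ and $S_2$ but not common to $A_1$ and $A_2$. Hence $\ell-v(A_i)\le k-j$ for $i=1,2$, and $y\le0$.
\item Since $v(A_1\cap A_2)\le j$, condition \eqref{eq:witness} gives $z\le0$, with strict inequality if $j\ge1$. In particular $z<0$ if $J=\varnothing$, since then $j=k$.
\end{itemize}
Thus $x+y+z<0$ for every $J$. The lemma follows, because the triples $(S_1,S_2,J)$ have a bounded number of isomorphism types.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Orthonormality gives $\E_\calQ T=0$ and $\Var_\calQ(T)=|\calS|=\Theta(n^\ell)$. By \eqref{eq:mu},
\[
\Delta^2=|\calS|^2\mu(F)^2=\Theta\big(n^{\ell+2h(F)}\big),
\]
so $\Var_\calQ(T)=o(\Delta^2)$.

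Under $\calP$, the variables $\phi_{S_1}$ and $\phi_{S_2}$ are independent if $S_1$ and $S_2$ share no vertex. In general their covariance is at most $\E_\calP[\phi_{S_1}\phi_{S_2}]$, since their means are positive. There are $O(n^{2\ell-k})$ pairs that share exactly $k$ vertices, so Lemma~\ref{lem:pair} gives
\[
\Var_\calP(T)\le\sum_{k=1}^{\ell}O(n^{2\ell-k})\cdot o\big(n^k\mu(F)^2\big)=o(\Delta^2).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{DMW}, $r$ is fixed and the degree in the upper bound is described as a function of $(\alpha,\beta,\gamma)$. For $\gamma<1/2$, its dependence on the fixed value of $r$ cannot be removed. Indeed, let $D<(1-2\gamma)r/\beta$ be a constant and define $\Lambda$ with $t=1/2$. A set with $\ell\ge r$ vertices then contributes at most $n^{-\ell}\,n^{\beta D-(1-2\gamma)r}$. Hence $\Lambda=o(1)$, and Proposition~\ref{prop:fractional} rules out weak separation in degree $D$.
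\end{remark}

\end{document}
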